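# The integrable model of nonlinear dislocations is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-wave equation of a chain that combines the Fermi–Pasta–Ulam and Frenkel–Kontorova models. Apart from its sine-Gordon and Gardner limits, this equation has one known integrable case. We prove that no other case has the Painlevé property. We then show that the integrable case is determined by its one-soliton solutions alone. For all other nonlinear coefficients, a single dislocation can travel with only finitely many velocities above any given level. Such isolated velocities do occur. In an explicit range of coefficients around the integrable case, which includes the harmonic chain, there is no travelling single dislocation at any velocity.

## 1. Introduction

We start from the chain

$$\ddot X_j=W'(X_{j+1}-X_j)-W'(X_j-X_{j-1})-f_0\sin X_j, \tag{1}$$

where $W$ is a quartic polynomial. A quadratic $W$ gives the Frenkel–Kontorova model, and $f_0=0$ gives the Fermi–Pasta–Ulam model. For long waves moving in one direction, Kudryashov [1] obtained

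$$u_{xt}+\alpha u_xu_{xx}+3\beta u_x^2u_{xx}+\gamma u_{xxxx}=\delta\sin u. \tag{2}$$

The coefficients $\gamma$ and $\delta$ are positive when $W''(0)$ and $f_0$ are positive.

Three cases passing the Painlevé test were found in [1]. They are the sine-Gordon case $\alpha=\beta=\gamma=0$, the Gardner case $\delta=0$, and the case $\alpha=0$, $\gamma=2\beta$. In the last case there is a Lax pair, and there are kinks

$$u=4\arctan e^{\lambda(x-C_0t)},\qquad C_0=\gamma\lambda^2-\delta\lambda^{-2},\qquad\lambda>0. \tag{3}$$

This case goes back to Konno, Kameyama and Sanuki [2], the kink to Kosevich and Kovalev [3], and the corresponding hierarchy is treated in [4]. The Fuchs indices computed in [1] are integers whenever $\gamma=48\beta/(N^2-3N+6)$ with integer $N$. The test was not completed for this infinite list.

For $\gamma,\delta>0$ a moving kink is in resonance with a linear wave. Kinks are therefore expected only at isolated velocities, as observed in related models [5–7]. This expectation rests on a count of dimensions, and (3) shows that the count can fail. For harmonic coupling, numerical evidence against single kinks in fourth-order equations is given in [5, 8].

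It is thus natural to ask whether (2) has another integrable case, or at least another case with a continuous family of kinks. The aim of this paper is to prove that it has neither (Theorems 1 and 2). We also prove that, for $\alpha=0$ and $-1/2\le\beta/\gamma\le5/8$, the existence of even one kink forces $\gamma=2\beta$ (Theorem 3). We know of no earlier proof of these statements.

The use of the displacement as independent variable, and the idea of excluding a front by its complex singularities, come from work on the needle crystal equation [9, 10]. The sign argument in Section 5 adapts an idea of Kaluza [11].

In Section 2 we reduce the existence of a kink to the vanishing of one analytic function. Section 3 completes the Painlevé analysis. Section 4 treats kinks for arbitrary $\alpha$ and $\beta$, and Section 5 treats $\alpha=0$. Section 6 summarizes the results.

## 2. Derivation of the equations for travelling dislocations

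The substitution $u=y(z)$, $z=x-C_0t$, turns (2) into

$$\gamma y''''+(3\beta y'^2+\alpha y'-C_0)y''=\delta\sin y. \tag{4}$$

For $\gamma\ne0$ we put

$$k=2\beta/\gamma,\qquad a=\alpha/\gamma,\qquad c=C_0/\gamma,\qquad d=\delta/\gamma.$$

The integrable case is $a=0$, $k=1$.

Except in Section 3, the parameters are real and $\gamma,\delta>0$. A *kink* is a solution of (4) for which $(y,y',y'',y''')$ tends to $(0,0,0,0)$ as $z\to-\infty$ and to $(2\pi,0,0,0)$ as $z\to+\infty$. Antikinks are covered by the change $y\to-y$, $\alpha\to-\alpha$.

The formula $c=\lambda^2-d\lambda^{-2}$ is an increasing analytic diffeomorphism from $\lambda>0$ onto $\mathbb R$. Taking $\lambda z$ as the new variable $z$, we get

$$y''''+\left(\tfrac32ky'^2+Ay'-1+\mu\right)y''=\mu\sin y,\qquad A=\frac a\lambda,\quad \mu=\frac d{\lambda^4}. \tag{5}$$

Write $v=y'$. Equation (5) has the first integral

$$H=vv''-\tfrac12v'^2+\tfrac38kv^4+\tfrac13Av^3-\tfrac12(1-\mu)v^2-\mu(1-\cos y). \tag{6}$$

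The eigenvalues at the origin are $\pm1$ and $\pm i\sqrt\mu$. By the analytic unstable manifold theorem [12], there is a solution $y=Y(e^z)$ with $Y(\zeta)=\zeta+O(\zeta^2)$. The function $Y$ is analytic in $\zeta$ near zero and in $(A,k,\mu)$, including at $\mu=0$. We call this solution the *separatrix*. On it $H=0$, and integration of (5) gives

$$v''+\tfrac12kv^3+\tfrac12Av^2-(1-\mu)v=\mu m,\qquad m(z)=\int_{-\infty}^z\sin y\,dz. \tag{7}$$

**Every kink is a translate of the separatrix.** Let $\mu>0$. A solution tending to the origin as $z\to-\infty$ approaches an orbit on the centre manifold exponentially fast [13]. That orbit has $H=0$. The quadratic part of $H$ is negative definite on the centre subspace, so that orbit is the origin. Hence the solution lies on the one-dimensional unstable manifold.

If $H=0$ and $v=0$ at some point, then (6) gives $v'=0$ and $\cos y=1$ there. Also $v''\ne0$ there, unless the solution is constant. Thus $v$ cannot change sign. A kink is therefore increasing and lies on the branch $y>0$.

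**The separatrix crosses the whole interval $0<y<2\pi$.** Take $y$ as the independent variable and put $q=v^{3/2}$. Then $H=0$ becomes

$$q_{yy}=-\tfrac9{16}kq-\tfrac12Aq^{1/3}+\tfrac34(1-\mu)q^{-1/3}+\tfrac32\mu(1-\cos y)q^{-5/3}. \tag{8}$$

Consider

$$\mathcal E=1+q^2+\tfrac12q_y^2+\tfrac94\mu(1-\cos y)q^{-2/3}.$$

The terms with $q^{-5/3}$ cancel in $\mathcal E_y$. On a compact subinterval of $(0,2\pi)$ the remaining terms are bounded by a constant times $\mathcal E$. By Gronwall's inequality, $q$, $1/q$ and $q_y$ stay bounded there. Consequently $p(y)=v^2$ is positive on $(0,2\pi)$ and is analytic in $y$ and in $(A,k,\mu)$ for $\mu>0$. We set

$$S(A,k,\mu)=p_y(\pi)=2y''\big|_{y=\pi}.$$

**A kink exists exactly when $S=0$.** Equation (5) is invariant under $y(z)\to2\pi-y(-z)$. Translate the separatrix so that $y(0)=\pi$. If $S=0$, it has the same Cauchy data as its reflection, so it is a kink. Conversely, if it is a kink, so is its reflection. The two then coincide, and $y''(0)=0$. We have proved the following.

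**Lemma.** *For $\mu>0$ the function $S$ is real analytic. Equation (5) has a kink if and only if $S=0$, and in that case $p(2\pi-y)=p(y)$.*

Since $p_{yy}=2v''/v$, equation (7) can also be written as

$$p_{yy}+kp=2(1-\mu)-Av+2\mu\frac mv,\qquad p(0)=p_y(0)=0. \tag{9}$$

## 3. The Painlevé property of equation (4)

In this section the parameters may be complex, and $\delta\neq0$. We say that (4) has the *Painlevé property* if $y'$ is single-valued for every solution. That is, $y'$ returns to its initial germ whenever the solution is continued along a closed path. This holds, in particular, if $e^{iy}$ is always single-valued. Suppose that (4) has this property for one value of $C_0$.

First let $\gamma=0$ and $(\alpha,\beta)\ne(0,0)$. The polynomial $G(v)=3\beta v^2+\alpha v-C_0$ has a root $v_*$. Solve

$$\frac{dz}{dv}=\frac{G(v)}{\delta\sin y},\qquad\frac{dy}{dv}=\frac{vG(v)}{\delta\sin y},\qquad z(v_*)=0,\quad y(v_*)=\frac\pi2.$$

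Then $z(v)$ has a multiple zero at $v_*$, so $v(z)$ is branched. This case is excluded.

Now let $\gamma\ne0$. We use Painlevé's method of a small parameter [14]. Put $U=iy'$ and $V=e^{iy}$. Equation (4) shows that $V-1/V$ is single-valued. So is its derivative $U(V+1/V)$, and hence so is $V$. After the scaling $z\to\varepsilon z$, $U\to U/\varepsilon$, $V\to(2/d)\varepsilon^{\nu-4}V$, the equation takes the form

$$U'''-\tfrac32kU^2U'-ia\varepsilon UU'-c\varepsilon^2U'=\varepsilon^\nu V-\frac{d^2\varepsilon^{8-\nu}}{4V},\qquad V'=UV. \tag{10}$$

We shall use $\nu=0$ and $\nu=2$.

Suppose that a solution for $\varepsilon=0$ is holomorphic along a closed path, with $V\ne0$. The return map along that path is analytic in $\varepsilon$ and in the initial data. It is the identity for $\varepsilon\ne0$, and hence also for $\varepsilon=0$. Thus the limiting solutions and their variations must be single-valued.

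**First step.** Take $\nu=0$ and $k\ne1/4$. At $\varepsilon=0$ there is the solution

$$U=-4/z,\qquad V=24(1-4k)/z^4.$$

The variation $(jz^{j-1},\,Vz^j)$ of $(U,V)$ solves the linearized system when

$$(j+1)(j-4)(j^2-3j+6-24k)=0.$$

All the roots must be integers, so

$$24k=N^2-3N+6 \tag{11}$$

for some integer $N$. This is the condition found in [1]. It also holds for $k=1/4$, with $N=3$. In particular, $k>0$.

**Second step.** Take $\nu=2$. At $\varepsilon=0$ there is the solution

$$U=-P/z,\qquad V=z^{-P},\qquad P=2/\sqrt k.$$

So $P$ is a positive integer, and (11) gives $N^2-3N+6=96/P^2$. The left-hand side takes the values

$$4,\ 6,\ 10,\ 16,\ 24,\ 34,\ 46,\ 60,\ 76,\ 94,\ 114,\ \dots$$

Only $P=4$ and $P=2$ are possible. Thus $k=1/4$ or $k=1$.

**Third step.** Keep $\nu=2$. The left-hand side of the first equation in (10) is the derivative of a single-valued function. Integration around a circle centred at $z=0$ therefore gives

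$$\oint V\,dz=O(\varepsilon^4). \tag{12}$$

Let $k=1/4$. At $\varepsilon=0$, take an elliptic solution of $U''=U^3/8-12$ with a pole of residue $-4$ at the origin. Its expansion is $U=-4/z+3z^2+O(z^3)$. We may take $V=z^{-4}(1+z^3+\dots)$, which has residue $1$. This contradicts (12).

Let $k=1$. Along the circle, (10) has a solution

$$U=-\frac2z-\frac{ia\varepsilon}3+O(\varepsilon^2),\qquad V=\frac1{z^2}-\frac{ia\varepsilon}{3z}+O(\varepsilon^2).$$

Now (12) forces $a=0$. This proves the first result.

**Theorem 1.** *Let $\delta\ne0$. If equation (4) has the Painlevé property for at least one $C_0$, then $\alpha=0$ and $\gamma=2\beta$.*

The conclusion includes the sine-Gordon case $\beta=\gamma=0$. The list of integrable cases in [1] therefore has no further members with the Painlevé property.

## 4. One-soliton solutions of equation (2) for arbitrary $\alpha$ and $\beta$

Fix $a$, $k$ and $d>0$. By the Lemma, $S$ is an analytic function of $\lambda\in(0,\infty)$. We determine its sign as $\lambda\to\infty$. In this limit $\mu\to0$ and $A=ad^{-1/4}\mu^{1/4}$.

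Suppose first that $k\le0$. At $A=\mu=0$, equation (9) reads $p_{yy}+kp=2$. Its solution has $p>0$ and $p_y>0$ on $(0,\pi]$. Continuous dependence on parameters gives $S>0$ for large $\lambda$.

Now let $k=\kappa^2$ with $\kappa>0$. The limiting profile

$$p_0(y)=\frac{2}{\kappa^2}(1-\cos\kappa y)$$

may vanish in $(0,\pi]$, so continuous dependence is not enough. We need to bound the time spent near its zeros. Below, $K$ denotes positive constants independent of large $\lambda$.

### Estimate of the transit time

Fix a small $y_0>0$. On $0<y\le y_0$ the function $Y$ shows that $v$ and $m$ are comparable to $y$, uniformly for small $\mu$. Let $y(z_0)=y_0$ and $y(z_1)=\pi$, and put

$$T=z_1-z_0,\qquad M=m(z_1),\qquad I=\int_{-\infty}^{z_1}m\,dz.$$

For $z\le z_1$ we have $0\le m'\le1$. Hence

$$M\le K+T,\qquad T/K\le I\le K+TM,\qquad M^2=2\int_{-\infty}^{z_1}mm'\,dz\le2I. \tag{13}$$

Put $w=\sqrt v$. From $H=0$ and (7) we obtain

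$$w''=\frac{1-\mu}4w+\frac{\mu(1-\cos y)}{2w^3}-\frac A6w^3-\frac{3k}{16}w^5, \tag{14}$$

$$2w'^2+\frac k8v^3+\frac A6v^2-\frac{1-\mu}2v+\frac{\mu(1-\cos y)}v=\mu m. \tag{15}$$

Since $k>0$, identity (15) implies

$$w'^2+v^3\le K(1+\mu M),\qquad z\le z_1. \tag{16}$$

Integrate (14) and use $w^2dz=dy$. By (16),

$$\int_{-\infty}^{z_1}\left(\frac{1-\mu}4w+\frac{\mu(1-\cos y)}{2w^3}\right)dz=w'(z_1)+\int_0^\pi\left(\frac A6w+\frac{3k}{16}w^3\right)dy\le K(1+\mu M)^{1/2}.$$

The integrand on the left is positive. On $[z_0,z_1]$ it is at least $\mu^{1/4}/K$, because $w+\mu w^{-3}\ge\mu^{1/4}$. Therefore

$$\mu^{1/4}T\le K(1+\mu T)^{1/2},$$

which implies $T\le K\mu^{-1/4}$. Together with (13) and (16), this gives

$$v\le K,\qquad \mu I\le K\mu^{1/2}. \tag{17}$$

### The sign of $S$

Apply variation of constants to (9), using $dy/v=dz$. By (17),

$$p=p_0+O(\mu^{1/4})\quad\text{uniformly on }[0,\pi]. \tag{18}$$

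The same formula gives the exact identity

$$S=2(1-\mu)\frac{\sin\pi\kappa}{\kappa}-A\int_0^\pi v\cos\kappa(\pi-y)\,dy+2\mu\int_{-\infty}^{z_1}m\cos\kappa(\pi-y)\,dz. \tag{19}$$

There are three cases.

*Case 1: $\kappa$ is not an integer.* Then (17) and (19) give

$$\lim_{\lambda\to\infty}S=\frac{2\sin\pi\kappa}{\kappa}\ne0. \tag{20}$$

*Case 2: $\kappa=n$ is an integer and $a\ne0$.* By (18),

$$\int_0^\pi v\cos ny\,dy\ \to\ \frac2n\int_0^\pi\left|\sin\frac{ny}2\right|\cos ny\,dy=-\frac4{3n}.$$

The last term of (19) is $O(\mu^{1/2})$. Hence

$$(-1)^nS=\frac{4A}{3n}+o(\mu^{1/4}). \tag{21}$$

Thus $(-1)^nS$ has the sign of $a$ for large $\lambda$.

*Case 3: $\kappa=n\ge2$ is an integer and $a=0$.* Now

$$(-1)^nS=2\mu\int_{-\infty}^{z_1}m\cos ny\,dz.$$

The function $p_0$ has a double zero at $2\pi/n\in(y_0,\pi]$. By (18) and Fatou's lemma,

$$T=\int_{y_0}^\pi p^{-1/2}dy\to\infty.$$

So $I\to\infty$ by (13).

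Let $B$ be the set of $z\le z_1$ at which $\cos ny\le1/2$. On $B$ we have $v\ge1/(2n)$ for small $\mu$, by (18). The measure of $B$ is therefore at most $2\pi n$. Using (13) again,

$$\int_{-\infty}^{z_1}m\cos ny\,dz\ \ge\ \frac I2-\frac32\int_Bm\,dz\ \ge\ \frac I2-3\pi n\sqrt{2I}.$$

The right-hand side is positive for large $\lambda$, so $(-1)^nS>0$.

### The set of velocities

The only parameters not covered above are $a=0$, $k=1$, for which (3) supplies a kink at every $\lambda$. For all other parameters, $S$ is analytic on $(0,\infty)$ and nonzero for large $\lambda$. It therefore has finitely many zeros on each half-line $\lambda\ge\lambda_0>0$.

The signs also produce zeros. Let $\kappa=n$ fall under Case 2 or Case 3. Put $\sigma=1$ if $a\ge0$ and $\sigma=-1$ if $a<0$. Choose $\lambda_*$ at which $\sigma(-1)^nS>0$. At $\lambda_*$ this inequality persists for $\kappa$ close to $n$. If also $\sigma(\kappa-n)<0$, then (20) shows that $\sigma(-1)^nS<0$ for large $\lambda$. Hence $S$ vanishes at some $\lambda>\lambda_*$.

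We have proved the main result.

**Theorem 2.** *Let $\alpha,\beta\in\mathbb R$ and $\gamma,\delta>0$. Let $\mathcal C$ be the set of velocities $C_0$ for which equation (2) has a kink.*

1. *If $\alpha=0$ and $\gamma=2\beta$, then $\mathcal C=\mathbb R$.*
2. *In every other case, each half-line $[C,\infty)$ contains only finitely many points of $\mathcal C$.*
3. *Fix $\alpha,\gamma,\delta$ and an integer $n\ge1$, with $n\ge2$ if $\alpha=0$. Then $\mathcal C$ is nonempty for all $\beta/\gamma$ in an open interval with endpoint $n^2/2$. This interval lies to the left of $n^2/2$ if $\alpha\ge0$, and to the right if $\alpha<0$.*

Before the restriction to one direction of propagation, the continuum limit of (1) has the form

$$u_{tt}=u_{xx}+\alpha u_xu_{xx}+3\beta u_x^2u_{xx}+\gamma u_{xxxx}-\delta\sin u. \tag{22}$$

Its waves of velocity $c_*$ satisfy (4) with $C_0=c_*^2-1\ge-1$. Theorem 2 therefore has the following consequence.

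**Corollary.** *Let $\gamma,\delta>0$. Unless $\alpha=0$ and $\gamma=2\beta$, equation (22) has kinks for only finitely many velocities.*

## 5. Absence of one-soliton solutions of equation (2) at $\alpha=0$

We now take $A=0$ and an arbitrary $\mu>0$. Then $Y$ is odd. Thus $p$ and $R=m/v$ are even analytic functions of $y$ near zero. With $s=\sin^2(y/2)$ we write

$$p=4s\,h(s),\qquad h=\sum_{n\ge0}h_ns^n,\qquad R=\sum_{n\ge0}R_ns^n,\qquad h_0=R_0=1.$$

Suppose that a kink exists. By the Lemma, $p$ is even about $y=\pi$, so near that point it is an analytic function of $\cos^2(y/2)=1-s$. Hence $h$ is analytic at every point of $[0,1]$.

Pringsheim's theorem [15] states that a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. To exclude a kink, it is therefore enough to prove two things:

- all $h_n$ with $n\ge1$ have the same sign;
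- the radius of convergence of $h$ is at most $1$.

### Recurrence relations

We have $(s^n)_{yy}=n(n-\frac12)s^{n-1}-n^2s^n$. Equation (9) then gives

$$(n+1)(2n+1)h_n-2(n^2-k)h_{n-1}=\mu R_n,\qquad n\ge1. \tag{23}$$

The relation $m_y=\sin y/v$ becomes $2shR_s+(sh)_sR=1$, so

$$\sum_{j=0}^n(n+1+j)R_jh_{n-j}=0,\qquad n\ge1. \tag{24}$$

In particular,

$$h_1=\frac{3(1-k)}{9+\mu},\qquad R_1=-\frac23h_1.$$

For $n\ge2$ and $k<4$, define

$$F_n=-\frac1{2n+1}\sum_{j=1}^{n-1}(n+1+j)R_jh_{n-j},\qquad \rho_n=\frac{2(2n+1)(n^2-k)}{(n+1)\left((2n+1)^2+\mu\right)}.$$

Then (23) and (24) are equivalent to

$$R_n=-\frac{n+1}{2n+1}h_n+F_n,\qquad h_n=\rho_n\left(h_{n-1}+\frac{\mu F_n}{2(n^2-k)}\right). \tag{25}$$

Note that $\rho_n>0$ and $\rho_n\to1$.

### The range $-1\le k<1$

Put

$$E_n=-R_n,\qquad r_n=\frac{h_n}{h_{n-1}},\qquad \theta_n=\frac{2(n^2-k)}{(n+1)(2n+1)}.$$

The difference $\theta_{n+1}-\theta_n$ has the sign of

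$$3n^2+5n+1+k(4n+5)\ \ge\ (n-1)(3n+4).$$

So $\theta_n$ is nondecreasing for $n\ge1$.

We prove by induction that $h_n>0$ and $E_n>0$. This holds for $n=1$. Suppose that it holds for all indices below $n$. Then $F_n>0$, and (25) gives

$$h_n>\rho_nh_{n-1}>0. \tag{26}$$

Assume that $E_n\le0$. By (23), $r_n\ge\theta_n$, while $r_j<\theta_j\le\theta_n$ for $1\le j<n$. Relation (24) at the indices $n$ and $n-1$ reads

$$(2n+1)E_n=(n+1)h_n-\sum_{j=1}^{n-1}(n+1+j)E_jh_{n-j},\qquad nh_{n-1}=\sum_{j=1}^{n-1}(n+j)E_jh_{n-1-j}.$$

Substitute the second equality into the first through $h_n=r_nh_{n-1}$. This gives

$$(2n+1)E_n=\sum_{j=1}^{n-1}E_jh_{n-1-j}\left[\left(n+1+\frac jn+j\right)r_n-(n+1+j)r_{n-j}\right].$$

Every bracket is positive, which contradicts $E_n\le0$. The induction is complete.

All $h_n$ are positive, and by (26) the radius of convergence is at most $1$. There is no kink.

### The range $1<k\le5/4$

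Here the nonlinear term in (25) works against the linear one and must be estimated. Put $g_n=-h_n$. Define a positive comparison sequence by

$$\ell_1=g_1=\frac{3(k-1)}{9+\mu},\qquad \ell_n=\rho_n\ell_{n-1}.$$

We first bound $Q_n=\sum_{j=1}^{n-1}\ell_j\ell_{n-j}$. The normalized Catalan numbers $b_n=4^{-n}\binom{2n}{n}/(n+1)$ satisfy

$$\frac{b_n}{b_{n-1}}=\frac{2n-1}{2n+2},\qquad\sum_{j=1}^{n-1}b_jb_{n-j}=4b_{n+1}-2b_n=\frac{2(n-1)}{n+2}b_n.$$

Write $\ell_n=b_n\varphi_n$. Then $\varphi_1=4\ell_1\le3/(9+\mu)$, and for $n\ge2$

$$\frac{\varphi_n}{\varphi_{n-1}}=\frac{n^2-k}{n^2-1/4}\cdot\frac{(2n+1)^2}{(2n+1)^2+\mu}.$$

Both factors increase with $n$. Hence $\varphi_j\varphi_{n-j}\le\varphi_1\varphi_{n-1}$, and

$$Q_n\le\frac{2(n-1)}{n+2}\,b_n\varphi_1\varphi_{n-1}. \tag{27}$$

The second factor in $\varphi_n/\varphi_{n-1}$ is at least $9/(9+\mu)$. So (27) yields

$$\frac{Q_n}{\ell_n}\le\frac23\cdot\frac{(n-1)(n^2-1/4)}{(n+2)(n^2-k)}\le\frac23. \tag{28}$$

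Next we use the three inequalities

$$\mu\varphi_1\le3,\qquad \frac{n^2-1}{n^2-k}\le\frac{12}{11},\qquad (2n-1)(n+2)\le2(n+1)^2.$$

With them, (27) also yields

$$\frac{\mu Q_n}{2(n^2-k)\ell_{n-1}}\le\frac32\cdot\frac{n^2-1}{n^2-k}\cdot\frac{2n-1}{(n+1)^2(n+2)}\le\frac{36}{11(n+2)^2}. \tag{29}$$

We now prove by induction that

$$0<g_n\le\ell_n,\qquad0<R_n\le\tfrac97\ell_n. \tag{30}$$

This holds for $n=1$. Suppose that it holds for all indices below $n$. The symmetry $j\leftrightarrow n-j$ of the products $\ell_j\ell_{n-j}$ gives

$$0<F_n\le\frac97\cdot\frac{3n+2}{4n+2}\,Q_n\le\frac{36}{35}Q_n.$$

The same bound holds at the earlier indices. By (25),

$$\frac{g_n}{\ell_n}=1-\sum_{j=2}^n\frac{\mu F_j}{2(j^2-k)\ell_{j-1}}.$$

Use (29) and $\sum_{j\ge2}(j+2)^{-2}\le2/7$ to obtain

$$1\ \ge\ \frac{g_n}{\ell_n}\ \ge\ 1-\frac{36}{35}\cdot\frac{36}{11}\cdot\frac27=\frac{103}{2695}. \tag{31}$$

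Finally, (25) and (28) give

$$0<R_n\le\left(\frac35+\frac{36}{35}\cdot\frac23\right)\ell_n=\frac97\ell_n.$$

This proves (30).

All $h_n$ with $n\ge1$ are negative. By (31) and $\rho_n\to1$, the radius of convergence equals $1$. Again there is no kink. Since $k=2\beta/\gamma$, the two ranges together give the last result.

**Theorem 3.** *Let $\alpha=0$, $\gamma,\delta>0$ and $-1/2\le\beta/\gamma\le5/8$. If $\gamma\ne2\beta$, then neither equation (2) nor equation (22) has a kink at any velocity.*

The value $\beta=0$ is included. Thus the sine-Gordon equation with fourth-order dispersion has no travelling $2\pi$-kink, however weak or strong the dispersion is. Part 3 of Theorem 2 shows that neither the condition $\alpha=0$ nor an upper bound on $\beta/\gamma$ can be omitted.

## 6. Conclusion

We have shown that the integrable case $\alpha=0$, $\gamma=2\beta$ of the dislocation equation is unique in two independent senses. For $\delta\ne0$, it is the only case whose travelling waves can have the Painlevé property, which settles the values of $N$ left open in [1]. For $\gamma,\delta>0$, it is also the only case in which a single dislocation can travel with an interval of velocities. For $\alpha=0$ and $-1/2\le\beta/\gamma\le5/8$, it is the only case in which a single dislocation can travel steadily at all.

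These results concern the continuum equations (2) and (22), not the chain (1). We do not claim that the constants $-1/2$ and $5/8$ are optimal. For equation (2), we have also not decided whether isolated kink velocities can accumulate at $-\infty$.
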